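\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\pt}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}

\begin{document}

\begin{center}
{\large\bf The Heterotic World Sheet of Semilocal Strings in SQED\\[1mm] at Arbitrary Deformation Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Semilocal strings of $\cN=2$ SQED remain BPS when the neutral chiral multiplet is given a mass $\mu$, and their moduli are then described by an $\cN=(0,2)$ sigma model. Its derivation from four dimensions has so far been limited to one string with two flavours, at first order in $\mu$ and with logarithmic accuracy. We derive the classical two-derivative action exactly in $\mu$, for any winding number, number of flavours and gauge coupling. All of its $\mu$-dependent coefficients are infrared finite.

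For strings much wider than the inverse photon mass we obtain the action in closed form, with an error that is small uniformly in $\mu$. For strings of any size we find the large-$\mu$ limit, including the constant under the logarithm. We also show that the first-order heterotic coupling is proportional to the derivative of the K\"ahler metric with respect to $1/g^2$, and derive a sum rule for the exact coupling.

These results correct the earlier action. Its logarithmically enhanced mixing is, at first order, a rotation of the fermion basis, and the four-fermion terms inferred from it are absent. The leading effect that breaks $(2,2)$ supersymmetry is a Berry connection for the supertranslational fermion over the size modulus, which is not flat for any $\mu\neq0$.
\end{abstract}

\section{Introduction}

Vortex strings in $\cN=2$ gauge theories carry $\cN=(2,2)$ sigma models on their worldsheets \cite{HT,ABEKY}. With more flavours than colours the strings are semilocal \cite{VA,Hind,GORS}: they have size moduli, and their fields approach the vacuum as powers of the distance. Some size modes then have a logarithmically divergent norm \cite{Ward,LS}, and the worldsheet theory is defined with an infrared cutoff $L$ in the transverse plane \cite{SYsemi,Eto07,SVY}.

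A mass $\mu$ for the adjoint multiplet breaks the bulk supersymmetry to $\cN=1$ without changing the bosonic solutions \cite{SY05}. Edalati and Tong \cite{ET} argued that the worldsheet theory becomes a heterotic $(0,2)$ model, in which the right-handed supertranslational fermion $\zeta_R$ couples to the internal modes. For local non-Abelian strings this coupling was derived from the bulk, at small and at large $\mu$, in \cite{SY08,BSY}. There the target space is homogeneous, and symmetry fixes the deformation up to one number.

The size moduli do not form a homogeneous space, so for semilocal strings one has to determine functions. A heterotic linear sigma model for them was assumed and solved at large $N$ in \cite{KMV}, and the different problem of non-BPS strings with massive quarks was treated in \cite{IY}. The only bulk derivation of the heterotic couplings that we know of is by Ireson, Shifman and Yung \cite{ISY}. For one string in SQED with two flavours, they found at first order in $\mu$ the term
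\begin{equation}
\pi\xi g^2\mu\,\log\frac{L^2}{|\rho|^2}\,\big(\zeta_R\chi_R\,\pt_L\bar\rho+\text{H.c.}\big),
\label{ISYterm}
\end{equation}
where $\rho$ is the size, $\chi$ its superpartner and $\xi$ the Fayet--Iliopoulos parameter, and they completed it in superspace. They also met corrections growing as $\mu^2L^2$, which led them to truncate the expansion, and they left large $\mu$ as an open problem.

Here we treat all values of $\mu$, any winding number $n$ and any number of flavours $N_f$. The Dirac equations reduce to one linear equation whose operator is invertible uniformly in $\mu$, and the action is given by two integrals of its solution. We evaluate them at small $\mu$, at large $\mu$, and at every $\mu$ for wide strings. No powers of $L$ appear.

The outcome differs from the non-Abelian pattern. The term \eqref{ISYterm} can be rotated away at first order, and the interaction that dominates at large $L$ comes from the dependence of the norm of $\zeta_R$ on the size. For a wide string this norm is
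\begin{equation}
h_\zeta=\pi\xi\left[1+2\int_0^\infty\frac{k^3K_1(k)^2}{k^2+\sigma^2}\,dk\right],\qquad \sigma=\frac{\xi|\rho|}{2\mu},
\end{equation}
and $\zeta_R$ couples to a $U(1)$ connection with curvature $-\pt_\rho\pt_{\bar\rho}\log h_\zeta$.

\section{Bulk theory}

We use the model and normalisations of \cite{ISY}, with $N_f\ge2$ flavours and in Minkowski signature. The superpotential is
\begin{equation}
\mathcal W=\frac1{\sqrt2}\,\tilde Q_A\cA\,Q^A+\frac\mu2\cA^2,\qquad A=1,\dots,N_f ,
\end{equation}
and a phase rotation makes $\mu\ge0$. The action is even under a simultaneous change of sign of $\tilde Q$ and $\cA$, so these two multiplets can consistently be set to zero. What remains is independent of $\mu$, with bosonic part
\begin{equation}
\mathcal L=-\frac1{4g^2}F_{mn}F^{mn}+|\nabla_m q^A|^2-\frac{g^2}8\big(\bar q_Aq^A-\xi\big)^2,\qquad \nabla_m=\pt_m-\tfrac i2A_m .
\label{bos}
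\end{equation}
The strings and their left-handed fermion zero modes belong to this sector. We work in the vacuum $q^A=\sqrt\xi\,\delta^A_1$, where the photon mass is $m_\gamma=g\sqrt{\xi/2}$.

The right-handed zero modes come from the fermions $\tilde\psi_A$ of $\tilde Q_A$ and $\lambda$ of $\cA$. In a string background they decouple from the other fermions, with Lagrangian
\begin{equation}
\mathcal L_f=i\bar{\tilde\psi}\bar\sigma^m\nabla_m\tilde\psi+\frac i{g^2}\bar\lambda\bar\sigma^m\pt_m\lambda-\Big[\frac1{\sqrt2}\,q^A\tilde\psi_A\lambda+\frac\mu2\lambda\lambda+\text{H.c.}\Big].
\label{ferm}
\end{equation}
In the vacuum, $\lambda$ and the first flavour mix into states whose masses obey $m_+m_-=m_\gamma^2$ and $m_+-m_-=g^2\mu$. The other flavours are massless. It is convenient to trade $g$ and $\mu$ for
\begin{equation}
t=\frac4{m_\gamma^2}=\frac8{g^2\xi},\qquad \ell=\frac{2\mu}\xi=\frac1{m_-}-\frac1{m_+},\qquad \nu=2\ell .
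\end{equation}

As in \cite{ISY}, the worldsheet theory means the classical action in the moduli approximation, with transverse integrals cut off at $r=L$. We take $L$ to be larger than every other length, including $\ell$, and drop terms that vanish as a power of $1/L$.

\section{Semilocal strings in the undeformed theory}

\subsection{Static Solutions}

We recall the solutions in the moduli matrix notation of \cite{EINOS}. Let the string lie along $x^3$, and set $z=x^1+ix^2$, $r=|z|$, $\pt=\pt_z$ and $\pb=\pt_{\bar z}$. A bare integral sign means $\int dx^1dx^2$. The BPS equation $\nabla_{\bar z}q=0$ is solved by
\begin{equation}
q^A=\sqrt\xi\,\varphi^A,\qquad \varphi^A=e^{-U/2}H^A(z),\qquad \nabla_{\bar z}=\pb+\tfrac12\pb U .
\end{equation}
Here $H^1$ is a monic polynomial of degree $n$, and the other $H^A$ are polynomials of degree less than $n$. Their $nN_f$ coefficients are the moduli $X^a$. The remaining BPS equation is
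\begin{equation}
t\,\pt\pb U=1-p,\qquad p=e^{-U}|H|^2 .
\label{master}
\end{equation}
For each $H$ it has a unique smooth real solution with $p\to1$ at infinity \cite{GORS}. Moreover $U-\log|H|^2=O(r^{-4})$, together with its derivatives (Appendix \ref{appB}).

\subsection{Modulus Fluctuations and the K\"ahler Metric}

Write $H_a=\pt H/\pt X^a$, $U_a=\pt U/\pt X^a$ and $U_t=\pt U/\pt t$. Differentiating \eqref{master} gives
\begin{equation}
PU_a=s_a,\qquad PU_t=\pt\pb U,
\label{lin}
\end{equation}
where
\begin{equation}
P=-t\,\pt\pb+p,\qquad s_a=e^{-U}\bar H\cdot H_a .
\end{equation}
Since $p\ge0$ and $p\to1$, the operator $P$ has no zero mode and its continuum starts at $1$. Hence $P\ge p_0$ for some $p_0>0$. If $d_a$ is the coefficient of $z^{n-1}$ in $H^1_a$, then
\begin{equation}
U_a,\ s_a=\frac{d_a}z+O(r^{-2}),\qquad \pb U_a=O(r^{-3}).
\label{tails}
\end{equation}
Only one modulus, the centre of mass, has $d_a\neq0$.

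We describe fluctuations by pairs $\Psi=(\eta^A,\Lambda)$ of a charged and a neutral profile, with
\begin{equation}
(\Psi,\Psi')=\int\big(\bar\eta\cdot\eta'+t\bar\Lambda\Lambda'\big),\quad \cG w=(\varphi w,-\pb w),\quad \cG^\dagger\Psi=\bar\varphi\cdot\eta+t\,\pt\Lambda .
\end{equation}
The map $\cG$ is a complexified gauge transformation, and $\cG^\dagger\cG=P$. When the moduli depend on $x^0$ and $x^3$, a longitudinal gauge field is induced. On fields with the charge of $q$ it replaces derivatives in the moduli by
\begin{equation}
\nabla_a=\pt_a-\tfrac12U_a,\qquad \nabla_{\bar a}=\pt_{\bar a}+\tfrac12\bar U_a .
\label{cov}
\end{equation}
Indeed, the variation of $(\varphi,\nabla_{\bar z})$ along $X^a$ is then $(e^{-U/2}H_a,0)-\cG U_a$. By \eqref{lin} it is annihilated by $\cG^\dagger$, which is Gauss's law. Its norm gives the known K\"ahler metric \cite{EINOS},
\begin{equation}
G_{a\bar b}=\xi\int\big(e^{-U}\bar H_b\cdot H_a-\bar s_bU_a\big)=\pt_{\bar b}\mathcal K_a,\qquad \mathcal K_a=\xi\int s_a .
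\label{G}
\end{equation}
Its only divergent part is $\pi\xi\log L^2\sum_{A\ge2}|d\rho^A|^2$, where $\rho^A$ is the coefficient of $z^{n-1}$ in $H^A$.

The index $\zeta$ will stand for the holomorphic vector field of translations, so that $H_\zeta=-\pt H$ and $U_\zeta=-\pt U$. Its norm is half the tension, $G_{\zeta\bar\zeta}=\pi\xi n$.

\section{Turning on the Mass Deformation}

\subsection{Dirac Equations at Arbitrary $\mu$}

Let $\eta^A$ and $\Lambda$ be the second spinor components of $\bar{\tilde\psi}^A$ and $\lambda$, rescaled as in Appendix \ref{appA}. Their transverse Dirac equations are
\begin{equation}
\nabla_{\bar z}\eta^A+\varphi^A\Lambda=0,\qquad t\,\pt\Lambda+\bar\varphi\cdot\eta+\nu\bar\Lambda=0 ,
\label{dirac}
\end{equation}
and their longitudinal kinetic term is $i\xi(\Psi,\nabla_L\Psi)$, with $\pt_{L,R}=\pt_0\pm\pt_3$. We want all smooth solutions that vanish at infinity. This includes the logarithmically normalisable ones.

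The first equation can be solved completely. Write $\Lambda=-\pb w$, which fixes $w$ up to an entire function. Then $f=e^{U/2}\eta-Hw$ is entire, and by division with remainder we can choose $w$ so that $f^1$ is a polynomial of degree less than $n$. Since $e^{U/2}\sim r^n$, the decay of $\eta^1$ implies $w\to0$. The decay of the other $\eta^A$ then shows that every $f^A$ is a polynomial of degree less than $n$. Thus, for unique constants $\Gamma^a$,
\begin{equation}
\Psi=\Gamma^a(e^{-U/2}H_a,0)+\cG w .
\end{equation}

The second equation becomes $Pw-\nu\pt\bar w=-\Gamma^as_a$. We put $w=\Gamma^au_a+\bar\Gamma^a\bar y_a$ and $W_a=(u_a,y_a)$, and obtain
\begin{equation}
\cD W_a=-(s_a,0),\qquad \cD=P+\nu S,\qquad S=-\begin{pmatrix}0&\pt\\ \pb&0\end{pmatrix}.
\label{main}
\end{equation}
The operator $S$ is anti-Hermitian for the ordinary $L^2$ product $\langle\cdot,\cdot\rangle$. Therefore ${\rm Re}\langle W,\cD W\rangle=\langle W,PW\rangle$, and $\cD$ is invertible with
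\begin{equation}
\|\cD^{-1}\|\le1/p_0\qquad\text{for every }\mu .
\label{bound}
\end{equation}
The source for the centre of mass is not square integrable, so we first subtract the undeformed solution:
\begin{equation}
W_a=-(U_a,0)+Y_a,\qquad Y_a\equiv(\delta_a,y_a)=-\nu\,\cD^{-1}(0,\pb U_a).
\label{Y}
\end{equation}
Appendix \ref{appB} shows that $\cD$ has no bounded zero modes, and that $Y_a$ and its derivatives are $O(r^{-3/2})$. The first fact, applied to $(w,\bar w)$, makes $w$ unique. The second justifies the integrations by parts below. The complete set of decaying solutions is therefore
\begin{equation}
\Psi=\Gamma^a\alpha_a+\bar\Gamma^a\beta_a,\qquad \alpha_a=(e^{-U/2}H_a,0)+\cG u_a,\qquad \beta_a=\cG\bar y_a .
\label{modes}
\end{equation}

The first spinor components have no zero modes. They obey the transposed equations, $\nabla_z\eta'=\varphi\Lambda'$ and $\bar\varphi\cdot\eta'-t\pb\Lambda'+\nu\bar\Lambda'=0$. Applying $\pt$ to the second gives $P\Lambda'+\nu\pt\bar\Lambda'=0$, so $\Lambda'=0$. Then $e^{-U/2}\eta'$ is antiholomorphic and decays, so $\eta'=0$.

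\subsection{Worldsheet Couplings}

We now promote the $\Gamma^a$ to right-handed worldsheet fermions and insert \eqref{modes} in the kinetic term. All overlaps follow from four identities, which are consequences of \eqref{cov} and \eqref{main}:
\begin{equation}
\cG^\dagger\alpha_a=\nu\pt y_a,\quad \cG^\dagger\beta_a=\nu\pt\bar u_a,\quad
\nabla_{\bar c}\alpha_a=\cG\pt_{\bar c}u_a,\quad \nabla_{\bar c}\beta_a=\cG\pt_{\bar c}\bar y_a .
\label{four}
\end{equation}
In particular $N_{ba}=(\beta_b,\alpha_a)=\nu\int y_b\pt y_a$ is antisymmetric. Up to a total derivative on the worldsheet,
\begin{align}
i(\Psi,\nabla_L\Psi)={}&i\bar\Gamma^b\pt_L\Gamma^a\big[(\alpha_b,\alpha_a)+(\beta_a,\beta_b)\big]\nonumber\\
&+i\bar\Gamma^b\Gamma^a\big[(\alpha_b,\nabla_L\alpha_a)+(\nabla_L\beta_a,\beta_b)\big]\nonumber\\
&+\Big\{i\Gamma^b\Gamma^a\big[(\beta_b,\nabla_L\alpha_a)-\tfrac12\pt_LN_{ba}\big]+\text{H.c.}\Big\}.
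\label{expand}
\end{align}

In the first line, $(\alpha_b,\alpha_a)$ contains the term $\nu\int\bar u_b\pt y_a$, which cancels against $(\beta_a,\beta_b)=\nu\int y_a\pt\bar u_b$. What is left, multiplied by $\xi$, is the fermion metric
\begin{equation}
h_{a\bar b}=\xi\int\big(e^{-U}\bar H_b\cdot H_a+\bar s_bu_a\big).
\label{h}
\end{equation}

In the second line, the coefficient of $\pt_L\bar X^c$ is
\begin{equation}
(\alpha_b,\nabla_{\bar c}\alpha_a)+\pt_{\bar c}(\beta_a,\beta_b)-(\beta_a,\nabla_{\bar c}\beta_b)
=\nu\int\big(\pb\bar y_b\,\pt_{\bar c}u_a+\bar y_b\,\pb\pt_{\bar c}u_a\big)=0,
\end{equation}
where we used $(\beta_a,\beta_b)=\nu\int\bar y_b\pb u_a$. By the Leibniz rule and the conjugate of this equation, the coefficient of $\pt_LX^c$ is $\pt_ch_{a\bar b}/\xi$.

In the third line only the part antisymmetric in $a,b$ matters. From \eqref{four},
\begin{align}
(\beta_b,\nabla_{\bar c}\alpha_a)-(a\leftrightarrow b)&=\nu\int\pb u_b\,\pt_{\bar c}u_a-(a\leftrightarrow b)=\nu\,\pt_{\bar c}\!\int u_a\pb u_b,\nonumber\\
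(\nabla_{\bar c}\beta_b,\alpha_a)-(a\leftrightarrow b)&=\nu\int\pt_cy_b\,\pt y_a-(a\leftrightarrow b)=\pt_cN_{ba}.
\end{align}
Since $(\beta_b,\nabla_c\alpha_a)=\pt_cN_{ba}-(\nabla_{\bar c}\beta_b,\alpha_a)$, the coefficient of $\pt_LX^c$ cancels. The coefficient of $\pt_L\bar X^c$ is $\pt_{\bar c}B_{ab}/2\xi$, with the antisymmetric tensor
\begin{equation}
B_{ab}=\xi\nu\int\big(u_a\pb u_b+y_a\pt y_b\big)=\xi\int s_b\,y_a .
\label{B}
\end{equation}
The last form uses $\nu\pb u_a=Py_a$ and $\nu\pt y_b=Pu_b+s_b$. We arrive at the right-handed Lagrangian, exact in $\mu$ and $g$:
\begin{equation}
\mathcal L_R=i\bar\Gamma^b\big(h_{a\bar b}\,\pt_L+\pt_ch_{a\bar b}\,\pt_LX^c\big)\Gamma^a
+\Big\{\frac i2\,\Gamma^b\Gamma^a\,\pt_{\bar c}B_{ab}\,\pt_L\bar X^c+\text{H.c.}\Big\}.
\label{LR}
\end{equation}

Let us isolate the dependence on the cutoff. From \eqref{G}, \eqref{Y} and $P\delta_a=\nu\pt y_a$,
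\begin{equation}
h_{a\bar b}-G_{a\bar b}=\xi\int\bar s_b\delta_a=-\xi\nu\langle\pb U_b,y_a\rangle=\xi\langle Y_b,PY_a\rangle .
\label{hG}
\end{equation}
For the last step, note that the third expression is $\xi\langle\cD Y_b,Y_a\rangle$ and that $\nu\langle SY_b,Y_a\rangle=\langle\delta_b,P\delta_a\rangle-\langle P\delta_b,\delta_a\rangle=0$. The integrals \eqref{B} and \eqref{hG} converge. Thus \emph{$h-G$ and $B$ are infrared finite for every $\mu$}, and $L$ enters only through the metric of the undeformed theory. We also see that $h\ge G$. The inequality is strict in the $\zeta$ direction for $\mu\ne0$, because $\pb U_\zeta=-\pt\pb U$ is proportional to the magnetic field.

\subsection{The Action in $(0,2)$ Superspace}

The string preserves two supercharges, and they fix the remaining terms. Introduce chiral and Fermi superfields,
\begin{equation}
\Phi^a=X^a+\sqrt2\,\theta\psi_L^a-i\theta\bar\theta\,\pt_LX^a,\qquad
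\boldsymbol\Gamma^a=\Gamma^a-\sqrt2\,\theta F^a-i\theta\bar\theta\,\pt_L\Gamma^a ,
\end{equation}
and let $\int d^2\theta$ extract the coefficient of $\theta\bar\theta$. The couplings \eqref{LR} have precisely the form allowed by the general $(0,2)$ sigma model \cite{DS,QS}, although we did not impose this. The full action is
\begin{equation}
\mathcal L=-\frac12\int d^2\theta\,\Big[h_{a\bar b}\bar{\boldsymbol\Gamma}^b\boldsymbol\Gamma^a+\frac12\big(i\mathcal K_a\pt_R\Phi^a+B_{ab}\boldsymbol\Gamma^a\boldsymbol\Gamma^b+\text{H.c.}\big)\Big],
\label{super}
\end{equation}
with $\mathcal K_a$, $h$ and $B$ given by \eqref{G}, \eqref{h} and \eqref{B}. After the $F^a$ are eliminated, the four-fermion coupling is the curvature of the connection in \eqref{LR}, as supersymmetry requires \cite{HW}. At $\mu=0$ we have $h=G$ and $B=0$, which is the $(2,2)$ model.

\section{Evaluating the Couplings}

\subsection{Small $\mu$}
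\label{small}

We have $|\langle W,SW\rangle|\le\|W\|\,\|\pb W\|\le\langle W,PW\rangle/\sqrt{p_0t}$. The expansion of $\cD^{-1}$ in $\nu$ therefore converges for $\nu<\sqrt{p_0t}$, that is for $g^2\mu<\sqrt{p_0}\,m_\gamma$. So do the expansions of $h$ and $B$, since in \eqref{B} we may take $d_b=0$ by antisymmetry. Perturbation theory in $\mu$ thus converges in a range that does not depend on $L$.

To first order $y_a=-\nu P^{-1}\pb U_a$. For translations, \eqref{lin} gives
\begin{equation}
y_\zeta=\nu U_t+O(\mu^3).
\label{yzeta}
\end{equation}
Since $\pt_ts_b=-U_ts_b$, it follows that $B_{\zeta b}=-\nu\,\pt_t\mathcal K_b+O(\mu^3)$. The coupling of $\zeta_R$ to the other right-handed fermions is then
\begin{equation}
\pt_{\bar c}B_{\zeta b}=-\frac\mu2\,\frac{\pt G_{b\bar c}}{\pt(1/g^2)}+O(\mu^3),
\label{first}
\end{equation}
where the derivative is taken at fixed $X$, $\xi$ and $L$. This holds for all $n$, $N_f$ and $g$.

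If the metric were proportional to $1/g^2$, as the metric on orientational moduli is, \eqref{first} would give a coupling proportional to $g^2\mu\,G_{b\bar c}$. That is the form found for non-Abelian strings \cite{SY08}. The infrared logarithm of a semilocal string has the coefficient $\pi\xi$, which does not depend on $g$, and so it drops out.

\subsection{Wide Strings at Any $\mu$}
\label{wide}

Suppose that the $H^A$ have no common zero. As $t\to0$ the solution tends to the sigma model lump $U^0=\log|H|^2$, the approximation used in \cite{ISY}. Then $P\to1$ and $s_a\to s^0_a=\pt_a\log|H|^2$, so \eqref{main} has constant coefficients, whatever the configuration. With $\Delta=4\pt\pb$, its solution is
\begin{equation}
u^0_a=-(1-\ell^2\Delta)^{-1}s^0_a,\qquad y^0_a=\nu\,\pb u^0_a .
\label{W0}
\end{equation}
The kernel of $(1-\ell^2\Delta)^{-1}$ is $K_0(|x-x'|/\ell)/2\pi\ell^2$. Hence
\begin{align}
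h_{a\bar b}-G_{a\bar b}&\simeq\frac{2\xi}\pi\iint\overline{\pb s^0_b(x)}\;K_0\Big(\frac{|x-x'|}\ell\Big)\,\pb s^0_a(x'),\nonumber\\
B_{ab}&\simeq-\frac\xi{\pi\ell}\iint s^0_b(x)\;K_0\Big(\frac{|x-x'|}\ell\Big)\,\pb s^0_a(x').
\label{lump}
\end{align}
In Appendix \ref{appC} we show that the errors are $O(t\min(1,\ell^2))$ and $O(t\min(1,\ell))$ respectively, in units of the size of the lump. The bounds hold uniformly for $0\le\ell<\infty$, on compact sets of lump moduli, and also for derivatives in the moduli. No relation between $g^2\mu$ and $m_\gamma$ is needed.

For one string we have $H=(z-z_0,\rho^A)$ with $A\ge2$, and the small parameter is $1/(m_\gamma|\rho|)^2$. The Fourier transforms of Appendix \ref{appD} give
\begin{align}
h_{\zeta\bar\zeta}&=\pi\xi\big[1+2J_1(\sigma)\big],\nonumber\\
h_{A\bar B}&=\pi\xi\Big[\delta_{AB}\log\frac{L^2}{|\rho|^2}-\big(1-2J_0(\sigma)\big)\frac{\bar\rho_A\rho^B}{|\rho|^2}\Big],\nonumber\\
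B_{\zeta A}&=4\pi\mu\,M(\sigma)\,\frac{\bar\rho_A}{|\rho|^2},\qquad h_{\zeta\bar A}=B_{AB}=0 ,
\label{one}
\end{align}
where $\sigma=|\rho|/\ell$ and
\begin{equation}
J_j(\sigma)=\int_0^\infty\frac{k^3K_j(k)^2}{k^2+\sigma^2}\,dk,\qquad
M(\sigma)=\int_0^\infty\frac{\sigma^4\,kK_0(k)^2}{(k^2+\sigma^2)^2}\,dk .
\label{JM}
\end{equation}
The strength of the deformation is measured by $\mu/(\xi|\rho|)$, and the gauge coupling has disappeared. For $\sigma\gg1$,
\begin{equation}
J_0\simeq\frac1{3\sigma^2},\qquad J_1\simeq\frac2{3\sigma^2},\qquad M\simeq\frac12-\frac2{3\sigma^2}.
\label{largesigma}
\end{equation}
The first-order mixing on a wide string is therefore $2\pi\mu\,\pt_A\pt_{\bar B}\log|\rho|^2$. This is the Fubini--Study metric on the $\mathbb{CP}(N_f-2)$ of directions of $\rho$, and it vanishes for two flavours.

\subsection{Large $\mu$}
\label{large}

We return to arbitrary $g$ and arbitrary moduli, including strings of zero size. As $\mu\to\infty$ the operator $\cD^{-1}$ tends to zero on every square integrable source. To see this, note that $\cD^{-1}Sf=(f-\cD^{-1}Pf)/\nu\to0$ for any test function $f$, by \eqref{bound}. Sources of the form $Sf$ are dense in $L^2$, and \eqref{bound} extends the limit to all of them.

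Only the $1/z$ tail of $s_a$ can then contribute to $\int\bar s_bu_a$. Up to the factor $d_a$ this tail is the same for all strings, so its contribution can be read off from the single lump. Appendix \ref{appC} carries out the comparison, with the result
\begin{equation}
h_{a\bar b}=\xi\int_{r<L}e^{-U}\bar H_b\cdot H_a-\pi\xi\,d_a\bar d_b\log\frac{L^2}{L_\mu^2}+o(1),\qquad B_{ab}=o(1),
\label{largemu}
\end{equation}
together with their derivatives in the moduli. Here $\gamma_E$ is Euler's constant and
\begin{equation}
L_\mu=2e^{-\gamma_E}\ell=4e^{-\gamma_E}\,\frac\mu\xi .
\end{equation}

The first term in \eqref{largemu} is the overlap of the zero modes $\eta=e^{-U/2}H_a$ of $\cN=1$ SQED. The second replaces $L$ by $L_\mu$ for the condensed flavour alone. Logarithms of $\mu$ with this origin are known for local strings, with logarithmic accuracy \cite{SY08,BSY}. For one string of any size, \eqref{largemu} reads
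\begin{equation}
h_{\zeta\bar\zeta}=\xi\int_{r<L_\mu}e^{-U}+o(1),\qquad h_{A\bar B}=\xi\,\delta_{AB}\int_{r<L}e^{-U}+o(1).
\end{equation}
At fixed moduli the mixing between $\zeta_R$ and the supersize fermions switches off at large $\mu$.

\subsection{The Elementary String with Two Flavours}

Let $n=1$, $N_f=2$ and $\Gamma^a=(\zeta_R,\chi_R)$, with $g$ and $\mu$ arbitrary. By rotational symmetry $h={\rm diag}(h_\zeta,h_\chi)$, and $B_{\zeta\chi}$ is $\bar\rho$ times a real function of $|\rho|^2$. The mixing term in \eqref{LR} is
\begin{equation}
i\kappa\,\chi_R\zeta_R\,\pt_L\bar\rho+\text{H.c.},\qquad \kappa=\pt_{\bar\rho}B_{\zeta\chi}.
\end{equation}
At $\rho=0$, dimensional analysis gives $G_{\rho\bar\rho}=\pi\xi[\log(L^2/t)+\text{const}]$, so \eqref{first} yields $\kappa(0)=\frac12\pi\xi g^2\mu+O(\mu^3)$. As $|\rho|\to\infty$ at fixed $g$ and $\mu$, the error bound of Section \ref{wide} shows that $\rho B_{\zeta\chi}\to2\pi\mu$. Stokes' theorem then gives a sum rule that is exact in both couplings,
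\begin{equation}
\int\kappa\;d{\rm Re}\rho\;d{\rm Im}\rho=2\pi^2\mu .
\label{sum}
\end{equation}

The function $\kappa$ refers to the basis \eqref{modes}, in which the zero modes are labelled by the polynomials $H_a$. To obtain quantities that are independent of the basis, we compute the curvature. In terms of the doublet $\Xi=(\sqrt{h_\chi}\,\chi_R,\sqrt{h_\zeta}\,\bar\zeta_R)$, the right-handed part of \eqref{super} is
\begin{equation}
i\,\Xi^\dagger(\pt_L+\Omega_L)\,\Xi+\chi_L\bar\chi_L\;\Xi^\dagger\cF\,\Xi ,
\end{equation}
where $\chi_L=\psi^\rho_L$ and $\Omega_L$ is the pull-back of
\begin{equation}
\Omega=\begin{pmatrix}\omega_\chi&\hat\kappa\,d\rho\\-\hat\kappa\,d\bar\rho&-\omega_\zeta\end{pmatrix},\quad
\omega_{\chi,\zeta}=\tfrac12(d\rho\,\pt_\rho-d\bar\rho\,\pt_{\bar\rho})\log h_{\chi,\zeta},\quad
\hat\kappa=\frac\kappa{\sqrt{h_\zeta h_\chi}} .
\end{equation}
The Hermitian matrix $\cF$ is defined by $d\Omega+\Omega\wedge\Omega=\cF\,d\rho\wedge d\bar\rho$, and has entries
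\begin{gather}
\cF_{11}=-\pt_\rho\pt_{\bar\rho}\log h_\chi-\hat\kappa^2,\qquad
\cF_{22}=\pt_\rho\pt_{\bar\rho}\log h_\zeta+\hat\kappa^2,\nonumber\\
\cF_{12}=-\sqrt{h_\zeta h_\chi}\;\pt_{\bar\rho}\frac\kappa{h_\zeta h_\chi}.
\label{curv}
\end{gather}
Now $h_\chi=\pi\xi\log L^2+\text{finite}$, while $h_\zeta$ and $\kappa$ do not depend on $L$. Therefore
\begin{equation}
\cF={\rm diag}\big(0,\ \pt_\rho\pt_{\bar\rho}\log h_\zeta\big)+O\big((\log L)^{-1/2}\big).
\label{Flimit}
\end{equation}

For $\mu\ne0$ the smooth function $h_\zeta$ exceeds $\pi\xi$ everywhere, by \eqref{hG}, and tends to $\pi\xi$ as $|\rho|\to\infty$, by \eqref{one}. So $\log h_\zeta$ is bounded and not constant, and it cannot be harmonic. In the $(2,2)$ model $\cF$ would be the curvature of the tangent bundle, which tends to zero as $L\to\infty$. Hence \emph{supersymmetry is not enhanced to $(2,2)$ for any $\mu\neq0$}. For $|\rho|\gg\ell,\,1/m_\gamma$, the surviving four-fermion coupling is
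\begin{equation}
\pt_\rho\pt_{\bar\rho}\log h_\zeta\simeq\frac{16\mu^2}{3\xi^2|\rho|^4}.
\label{tail}
\end{equation}

\subsection{Comparison with the First-Order Computation}

The superspace action proposed in Section 4.3 of \cite{ISY} has $h_\zeta=\pi\xi$ and $|\kappa|=g^2\mu\,h_\chi$. By \eqref{curv}, the eigenvalues of its curvature grow as $\pm g^4\mu^2\log(L^2/|\rho|^2)$. No change of basis reconciles this with \eqref{Flimit}. The discrepancy has two sources.

The first concerns the supertranslational mode. Set $z_0=0$. The scaling symmetry of \eqref{master} gives $tU_t=1-z\pt U-\rho U_\rho$, and we also have $H=z\pt H+\rho H_\rho$. Then \eqref{yzeta} becomes
\begin{equation}
\beta_\zeta=\frac{g^2\mu}2\big(-z\,\alpha_\zeta+\rho\,\alpha_\chi\big)+O(\mu^3).
\end{equation}
The first term is exactly the correction found in \cite{ISY}, which checks our normalisation. The second is a solution of the undeformed equations, so one may omit it. Doing so, however, gives the mode the $1/r$ tail of the supersize mode, and this produces the logarithm in \eqref{ISYterm}. On the worldsheet, with the logarithm treated as a constant, the rotation
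\begin{equation}
\chi_R\to\chi_R+\epsilon\rho\,\bar\zeta_R,\qquad \zeta_R\to\zeta_R-\epsilon\,\frac{h_\chi}{h_\zeta}\,\rho\,\bar\chi_R
\end{equation}
shifts $\kappa$ by $\epsilon h_\chi$ and changes nothing else at first order in $\epsilon$. The term \eqref{ISYterm} is therefore pure gauge at the order to which it was computed. The curvature at order $\mu^2$ cannot be inferred from it without the second-order terms in the connection.

The second concerns the supersize mode. In the notation of Sections 4.1 and 4.2 of \cite{ISY}, the two profiles $\psi_-^{1,2}$ obey the same inhomogeneous equation, so their difference $D$ satisfies $r\pt_rD+(1-f)D=0$. With $r\pt_r\phi=f\phi$ this forces $D\propto\phi/r$. The profiles given there have $D=\mu g^2r\phi/(2|\rho|^2)$, and so do not solve the equation for the second flavour. That component tends to a nonzero value at infinity and has a norm of order $\mu^2L^2$. The actual correction is $\beta_\chi=\cG\bar y_\chi$, which is normalisable.

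\section{Conclusion}

We have derived the $(0,2)$ action \eqref{super} on semilocal strings in SQED for all values of the deformation mass, winding number and number of flavours. Its couplings are integrals of the solution of the linear equation \eqref{main}. They take the closed form \eqref{lump} for wide strings, and reduce to \eqref{first} and \eqref{largemu} at small and large $\mu$. The infrared logarithm is not affected by the deformation. For the elementary string, the main consequence of breaking $\cN=2$ is that $\zeta_R$ acquires a Berry phase as the size modulus moves.

The results are classical and are restricted to the moduli approximation, which requires worldsheet momenta well below $m_-$ and the inverse size. This range shrinks as $\mu$ grows. For sizes of order $1/m_\gamma$ and intermediate $\mu$ we have no closed form, as there is none for the background itself. We have not treated non-Abelian semilocal strings, for which the analogue of $S$ contains the gauge field and does not have constant coefficients even for lumps.

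\appendix

\section{Spinor Conventions}
\label{appA}

We take $\bar\sigma^m=(1,-\vec\sigma)$ and $\psi\lambda=\psi_2\lambda_1-\psi_1\lambda_2$, where in this appendix subscripts are spinor indices. Then
\begin{equation}
i\bar\psi\bar\sigma^m\pt_m\psi=i\big(\bar\psi_1\pt_R\psi_1+\bar\psi_2\pt_L\psi_2-2\bar\psi_1\pt\psi_2-2\bar\psi_2\pb\psi_1\big).
\end{equation}
For fields independent of $x^0$ and $x^3$, varying \eqref{ferm} with respect to $\tilde\psi_1$ and $\bar\lambda_1$ gives
\begin{equation}
-2i\nabla_{\bar z}\bar{\tilde\psi}_2+\frac q{\sqrt2}\lambda_2=0,\qquad
\frac{2i}{g^2}\pt\lambda_2+\frac{\bar q}{\sqrt2}\cdot\bar{\tilde\psi}_2+\mu\bar\lambda_2=0 .
\end{equation}
The substitution $\bar{\tilde\psi}_2=e^{i\pi/4}\sqrt\xi\,\eta$, $\lambda_2=-2\sqrt2\,i\,e^{i\pi/4}\Lambda$ turns these into \eqref{dirac}, and turns the $\pt_L$ terms into $i\xi(\Psi,\nabla_L\Psi)$.

\section{Behaviour at Large Distances}
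\label{appB}

We write $\mathsf H^j$ for the Sobolev spaces. At large $r$ the function $v=U-\log|H|^2$ tends to zero and obeys
\begin{equation}
\Big(-t\,\pt\pb+\frac{1-e^{-v}}v\Big)v=t\,\pt\pb\log|H|^2=O(r^{-4}).
\label{veq}
\end{equation}
The maximum principle, with a multiple of $r^{-4}$ as barrier, gives $v=O(r^{-4})$. Interior elliptic estimates give the same bound for its spatial derivatives. The solution depends smoothly on $X$ and $t$ by the implicit function theorem, because the linearisation $P:\mathsf H^2\to L^2$ of \eqref{master} is invertible. The derivatives of $v$ in $X$ and $t$ obey linear equations with operator $P$ and sources $O(r^{-4})$, so they too are $O(r^{-4})$. Expanding $\log|H|^2$ then gives \eqref{tails}.

The form ${\rm Re}\langle W,\cD W\rangle=\langle W,PW\rangle$ is coercive on $\mathsf H^1$. The Lax--Milgram lemma and elliptic regularity show that $\cD:\mathsf H^{j+2}\to\mathsf H^j$ is invertible. To obtain decay we conjugate by a weight, as in \cite{CT}. For $\varpi=(R^2+r^2)^{\gamma/2}$, the forms of $\varpi\cD\varpi^{-1}$ and $\cD$ differ by $O(1/R)\|W\|^2_{\mathsf H^1}$. Taking $R$ large, we see that $\cD$ is invertible on the weighted spaces for every real $\gamma$. The choice $\gamma=-2$ excludes bounded zero modes. The choice $\gamma=3/2$, applied to \eqref{Y} and to its derivatives in the moduli, shows that $Y_a$ and all its derivatives are $O(r^{-3/2})$.

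\section{Error Estimates for the Two Limits}
\label{appC}

Both limits follow from one identity. Let $s^0_a$ be a lump source with the same tail $d_a/z$ as $s_a$, and let $W^0_a=(u_a^0,y_a^0)$ be given by \eqref{W0}. Define the residual
\begin{equation}
E_a=\cD W^0_a+(s_a,0)=(P-1)W^0_a+(s_a-s^0_a,0).
\end{equation}
Then $W_a=W^0_a-\cD^{-1}E_a$. With $\tau={\rm diag}(1,-1)$ we have $\tau\cD=\cD^\dagger\tau$, and so $(s_b,0)=\tau E_b-\cD^\dagger\tau W^0_b$. Pairing this with $W_a-W_a^0$ gives
\begin{equation}
\int\big(\bar s_bu_a-\bar s^0_bu^0_a\big)=\int(\bar s_b-\bar s^0_b)\,u^0_a+\langle\tau W^0_b,E_a\rangle-\langle\tau E_b,\cD^{-1}E_a\rangle ,
\label{compare}
\end{equation}
where
\begin{equation}
\langle\tau W^0_b,E_a\rangle=t\langle\tau\pb W^0_b,\pb W^0_a\rangle+\langle\tau W^0_b,(p-1)W^0_a\rangle+\int\bar u^0_b(s_a-s^0_a).
\label{compare2}
\end{equation}

In Fourier space $|\hat W^0_a|=|\hat s^0_a|/\sqrt{1+\ell^2k^2}$. Because $\pb s^0_a$ and its derivatives are integrable, $\hat s^0_a$ is $O(1/k)$ at small $k$ and decreases rapidly at large $k$. The Hausdorff--Young inequality and dominated convergence then show that the norms
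\begin{equation}
\|W^0_a\|_4,\qquad \|W^0_a\|_\infty,\qquad \|\pb W^0_a\|_2,\qquad \|\Delta W^0_a\|_2
\label{norms}
\end{equation}
are bounded uniformly in $\ell$ and tend to zero as $\ell\to\infty$. When estimating $B_{ab}$ we use antisymmetry to take $d_b=0$, so that $s_b\in L^{4/3}\cap L^2$.

\paragraph{Wide strings.} Take $s^0_a=\pt_aU^0$, so that $s_a=p\,s^0_a$ and $p=e^{-v}$. Equation \eqref{veq} now holds everywhere, and can be written as
\begin{equation}
v=(1-t\pt\pb)^{-1}\big[t\,\pt\pb U^0+e^{-v}-1+v\big].
\end{equation}
For $j\ge2$ the space $\mathsf H^j$ is an algebra on which $(1-t\pt\pb)^{-1}$ has norm at most one. For small $t$ the right-hand side is therefore a contraction on a ball of radius $O(t)$. Thus $v$ and $p-1$ are $O(t)$ in $\mathsf H^j$, and $p_0\ge1-O(t)$. Differentiating the equation gives the same bound for derivatives in the moduli.

It follows that $\|E_a\|_2=O(t)$ uniformly in $\ell$. By H\"older's inequality, with $p-1\in L^2$ and $s^0,W^0\in L^4$, every term on the right of \eqref{compare} and \eqref{compare2} is $O(t)$. So is the change $\int(p-1)\bar H_b\cdot H_a/|H|^2$ in the first term of \eqref{h}. Hence $h$, its special case $G$, and $B=\xi\int s_by_a$ all differ from their lump values by $O(t)$, uniformly in $\ell$.

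For small $\ell$ the bound improves. Put $Y^0_a=W^0_a+(s^0_a,0)=-\nu(1+\nu S)^{-1}(0,\pb s_a^0)$, which is $O(\nu)$ in $\mathsf H^2$. Then
\begin{equation}
\cD(Y_a-Y^0_a)=-(P-1)Y^0_a-(0,\nu\,\pb\pt_av),
\end{equation}
so $\|Y_a-Y^0_a\|_2=O(\nu t)$. By \eqref{hG} and \eqref{B}, the errors in $h-G$ and $B$ are $O(\nu^2t)$ and $O(\nu t)$. Derivatives in the moduli obey the same estimates, since $\pt_c\cD^{-1}=-\cD^{-1}(\pt_cp)\cD^{-1}$. This establishes the bounds stated in Section \ref{wide}.

\paragraph{Large $\mu$.} Now fix $t$ and $X$, and take $s^0_a=d_a\bar z/(r^2+1)$ in any unit of length. Then $s_a-s^0_a=O(r^{-2})$ lies in $L^{4/3}\cap L^2$. As $\ell\to\infty$ the norms \eqref{norms} vanish, so $E_a\to(s_a-s^0_a,0)$ in $L^2$, and $\cD^{-1}E_a\to0$ by Section \ref{large}. The right-hand side of \eqref{compare} therefore tends to zero, and so does $B_{ab}$. The same holds after differentiation in the moduli, on which $s^0_a$ does not depend. Finally, the single lump of unit size gives
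\begin{equation}
\int_{r<L}\bar s^0_bu^0_a=\pi d_a\bar d_b\big[1-\log L^2+2J_1(1/\ell)\big]=-\pi d_a\bar d_b\log\frac{L^2}{L_\mu^2}+o(1),
\end{equation}
where we used \eqref{J1small} below. This proves \eqref{largemu}.

\section{Transverse Integrals}
\label{appD}

For one lump centred at the origin, $s^0_A=\bar\rho_A/(r^2+|\rho|^2)$ and $\pb s^0_\zeta=-|\rho|^2/(r^2+|\rho|^2)^2$. Their Fourier transforms follow from
\begin{equation}
\int\frac{e^{-ik\cdot x}}{r^2+|\rho|^2}=2\pi K_0(k|\rho|),\qquad
\int\frac{|\rho|^2\,e^{-ik\cdot x}}{(r^2+|\rho|^2)^2}=\pi k|\rho|\,K_1(k|\rho|).
\end{equation}
Parseval's formula turns \eqref{lump} into \eqref{one}, with $M=\int_0^\infty\sigma^2k^2K_0K_1\,dk/(k^2+\sigma^2)$. The form \eqref{JM} follows on integrating $2K_0K_1=-(K_0^2)'$ by parts. The expansions \eqref{largesigma} use
\begin{equation}
\int_0^\infty kK_0^2\,dk=\frac12,\qquad \int_0^\infty k^3K_0^2\,dk=\frac13,\qquad \int_0^\infty k^3K_1^2\,dk=\frac23 .
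\end{equation}
For small $\sigma$ we split $J_1$ at a point $\epsilon$ with $\sigma\ll\epsilon\ll1$. Up to terms that vanish in the limit, the lower part is $\log(\epsilon/\sigma)$ and the upper part is
\begin{equation}
\int_\epsilon^\infty kK_1^2\,dk=\frac{\epsilon^2}2\big(K_0K_2-K_1^2\big)(\epsilon)=\log\frac2\epsilon-\gamma_E-\frac12+o(1).
\end{equation}
Hence
\begin{equation}
1+2J_1(\sigma)=2\log\frac{2e^{-\gamma_E}}\sigma+o(1),\qquad \sigma\to0 .
\label{J1small}
\end{equation}

\begin{thebibliography}{99}

\bibitem{HT} A.~Hanany and D.~Tong, ``Vortices, instantons and branes,'' hep-th/0306150.

\bibitem{ABEKY} R.~Auzzi, S.~Bolognesi, J.~Evslin, K.~Konishi and A.~Yung, ``Nonabelian superconductors: vortices and confinement in $\cN=2$ SQCD,'' hep-th/0307287.

\bibitem{VA} T.~Vachaspati and A.~Ach\'ucarro, ``Semilocal cosmic strings,'' Phys.\ Rev.\ D {\bf 44} (1991) 3067.

\bibitem{Hind} M.~Hindmarsh, ``Existence and stability of semilocal strings,'' Phys.\ Rev.\ Lett.\ {\bf 68} (1992) 1263.

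\bibitem{GORS} G.~W.~Gibbons, M.~E.~Ortiz, F.~Ruiz Ruiz and T.~M.~Samols, ``Semilocal strings and monopoles,'' hep-th/9203023, Section 2.

\bibitem{Ward} R.~S.~Ward, ``Slowly moving lumps in the $CP^1$ model in (2+1) dimensions,'' Phys.\ Lett.\ B {\bf 158} (1985) 424.

\bibitem{LS} R.~A.~Leese and T.~M.~Samols, ``Interaction of semilocal vortices,'' Nucl.\ Phys.\ B {\bf 396} (1993) 639.

\bibitem{SYsemi} M.~Shifman and A.~Yung, ``Non-Abelian semilocal strings in $\cN=2$ supersymmetric QCD,'' hep-th/0603134.

\bibitem{Eto07} M.~Eto et al., ``On the moduli space of semilocal strings and lumps,'' arXiv:0704.2218.

\bibitem{SVY} M.~Shifman, W.~Vinci and A.~Yung, ``Effective world-sheet theory for non-Abelian semilocal strings in $\cN=2$ supersymmetric QCD,'' arXiv:1104.2077.

\bibitem{SY05} M.~Shifman and A.~Yung, ``Non-Abelian flux tubes in SQCD: supersizing world-sheet supersymmetry,'' hep-th/0501211.

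\bibitem{ET} M.~Edalati and D.~Tong, ``Heterotic vortex strings,'' hep-th/0703045.

\bibitem{SY08} M.~Shifman and A.~Yung, ``Heterotic flux tubes in $\cN=2$ SQCD with $\cN=1$ preserving deformations,'' arXiv:0803.0158.

\bibitem{BSY} P.~A.~Bolokhov, M.~Shifman and A.~Yung, ``Description of the heterotic string solutions in $U(N)$ SQCD,'' arXiv:0901.4603.

\bibitem{KMV} P.~Koroteev, A.~Monin and W.~Vinci, ``Large-$N$ solution of the heterotic weighted non-linear sigma-model,'' arXiv:1009.6207.

\bibitem{IY} E.~Ievlev and A.~Yung, ``What becomes of semilocal non-Abelian strings in $\cN=1$ supersymmetric QCD,'' arXiv:1810.07149.

\bibitem{ISY} E.~Ireson, M.~Shifman and A.~Yung, ``Heterotically deformed sigma models on the world sheet of semilocal strings in SQED,'' arXiv:1812.04577. Our comparisons refer to the arXiv text.

\bibitem{EINOS} M.~Eto, Y.~Isozumi, M.~Nitta, K.~Ohashi and N.~Sakai, ``Solitons in the Higgs phase: the moduli matrix approach,'' hep-th/0602170; ``Manifestly supersymmetric effective Lagrangians on BPS solitons,'' hep-th/0602289.

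\bibitem{DS} M.~Dine and N.~Seiberg, ``(2,0) superspace,'' Phys.\ Lett.\ B {\bf 180} (1986) 364.

\bibitem{QS} C.~Quigley and S.~Sethi, ``Linear sigma models with torsion,'' arXiv:1107.0714, Section 2.1.

\bibitem{HW} C.~M.~Hull and E.~Witten, ``Supersymmetric sigma models and the heterotic string,'' Phys.\ Lett.\ B {\bf 160} (1985) 398.

\bibitem{CT} J.~M.~Combes and L.~Thomas, ``Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators,'' Commun.\ Math.\ Phys.\ {\bf 34} (1973) 251.

\end{thebibliography}

\end{document}
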